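\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\relcfg}{\sim_{\rm cfg}}
\newcommand{\relaff}{\sim_{\rm aff}}
\newcommand{\reliso}{\sim_{\rm iso}}
\newcommand{\rellat}{\sim_{\rm lat}}

\begin{document}

\title[Lattice types of hypersurfaces]{Lattice types and Zariski pairs of hypersurfaces of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

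\begin{abstract}
We attach a lattice type to a complex hypersurface of dimension $n\ge 3$ and degree $d$ with isolated singularities, and prove that it is a complete invariant of the embedded topology of a generic affine part. Suppose further that the total Milnor number is at most a fixed fraction of its maximum $(d-1)^{n+1}$. If the Alexander module is free abelian, then this module, with the maps into it from the links of the singular points and the link at infinity, is already a complete invariant. If the Alexander module vanishes, then the degree and the local topological types determine the projective hypersurface up to ambient isotopy.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The degree and the local types of the singularities do not determine the topology of a projective hypersurface. Many invariants are known that detect the difference. In this paper we treat the opposite problem, that of finding invariants whose equality forces two hypersurfaces to have the same topology.

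By a \emph{hypersurface} we mean a complex hypersurface $X\subset\P^{n+1}$ of degree $d$ with only isolated singularities. We denote its total Milnor number by $\mu_X$. The hyperplane at infinity is always chosen to miss $\Sing X$ and to be transverse to $X$. The topology of the affine part $X^a\subset\C^{n+1}$ does not depend on this choice. Homeomorphisms are required to match singular points, and to preserve the orientations of the ambient space and of the smooth locus.

\begin{definition}
Let $X$ and $X'$ be hypersurfaces of the same dimension and degree.

(1) We write $X\relcfg X'$ if there is a bijection $\Sing X\to\Sing X'$ that preserves the embedded topological types of the germs.

(2) We write $X\relaff X'$ if $(\C^{n+1},X^a)$ and $(\C^{n+1},X'^a)$ are homeomorphic.

(3) We write $X\reliso X'$ if a topological isotopy of $\P^{n+1}$ carries $X$ to $X'$.
\end{definition}

Two hypersurfaces with $X\relcfg X'$ and different embedded topology, affine or projective, form a \emph{Zariski pair}.

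\begin{example}
For a plane sextic with six cusps, the fundamental group of the complement depends on whether the cusps lie on a conic (Zariski~\cite{Zar}). For $n\ge2$ this group is cyclic. Libgober~\cite{Lib} showed that its role passes to the \emph{Alexander module}
$$A_X:=\pi_n(\C^{n+1}\setminus X^a)\cong\pi_n(\P^{n+1}\setminus X),$$
which depends on the position of the singular points and yields Zariski pairs in higher dimension. See also~\cite{Dim}.
\end{example}

The literature on plane curves is surveyed in~\cite{ACT}. The picture is most complete for sextics with simple singularities, where the double plane is a $K3$ surface. Degtyarev~\cite{Deg} classified their equisingular families by lattice theory. Shimada~\cite{Shi} introduced their \emph{lattice types}, and showed that the lattice types in a configuration type are told apart by special lines and conics through the singular points. This suggests two questions for arbitrary degree. Is every Zariski pair explained by a lattice? Is every Zariski pair caused by a special position of the singularities?

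We address both questions for $n\ge3$, using surgery in place of the period map. The relation $\relaff$ coincides with equality of lattice types, in all degrees and for all isolated singularities (Theorem~\ref{thm:A}). When $\mu_X\le10^{-4}(d-1)^{n+1}$ and $A_X$ is free abelian, the lattice type is determined by $A_X$ and the natural maps into it (Theorem~\ref{thm:B}). In the same range, the conditions $X\relcfg X'$ and $A_X=A_{X'}=0$ imply $X\reliso X'$ (Theorem~\ref{thm:C}). In large dimension this range contains every hypersurface of degree $\ge 4$ with simple singularities (Corollary~\ref{cor:simple}). The cases that we do not settle are listed in \S\ref{subsec:open}.

The closest earlier results known to us are the following. The link of one singular point is classified by its Seifert form for $n\ge3$, by Levine~\cite{Lev}, Durfee~\cite{Dur} and Kato~\cite{Kat}. Su~\cite{Su} classified certain singular hypersurfaces of $\P^4$ as abstract spaces. Conway and Powell~\cite{CP} classified surfaces with infinite cyclic knot group in $4$-manifolds by equivariant intersection forms, and our Proposition~\ref{prop:realize} is a high-dimensional counterpart of their theorem. The forms and the ambient surgery that we use are due to Matsumoto~\cite{Mat}; see also~\cite{Fre}. Surgery along the graph of an isometry is a familiar device from~\cite{Wal, Kre}. The search for hyperbolic sublattices in \S\ref{sec:algebra} is modelled on the work~\cite{BFLL} on torus knots.

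In \S\ref{sec:def} we define the invariants, and in \S\ref{sec:main} we state the results. In \S\ref{sec:balls} we prove that the invariants are topological. In \S\ref{sec:surgery} we realize isometries by diffeomorphisms, and in \S\ref{sec:algebra} we construct isometries. The proofs are completed in \S\ref{sec:proofs}, and \S\ref{sec:remarks} contains examples and remarks.

\section{Definitions}\label{sec:def}
We assume $n\ge3$ from now on. We put
$$\Lambda:=\Z[t,t^{-1}],\qquad Q:=\Q(t),\qquad \bar t:=t^{-1},\qquad \eps:=(-1)^nt .$$
Finitely generated projective $\Lambda$-modules are free~\cite{Swa}.

\begin{definition}
A \emph{$\Lambda$-lattice} is a free $\Lambda$-module $\Pi$ of finite rank with a non-degenerate form $\lambda:\Pi\times\Pi\to\Lambda$ that is linear in the first variable and satisfies $\lambda(x,y)=\eps\,\overline{\lambda(y,x)}$. Its dual is
$$\Pi^\vee:=\{\,x\in\Pi\otimes Q\mid\lambda(x,\Pi)\subset\Lambda\,\}.$$
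The induced $Q/\Lambda$-valued form on $\Pi^\vee/\Pi$ is the \emph{discriminant form}.
\end{definition}

\begin{definition}
A \emph{Seifert lattice} is a free abelian group $M$ of finite rank with a unimodular bilinear form $L$, not necessarily symmetric. We make $M\otimes\Lambda$ a $\Lambda$-lattice by
\begin{equation}\label{eq:seifert}
\lambda(x,y):=L(x,y)+\eps L(y,x)\qquad(x,y\in M).
\end{equation}
Vectors $x,y\in M$ are \emph{orthogonal} if $L(x,y)=L(y,x)=0$.
\end{definition}

Let $f=0$ be an equation of $X^a$. After multiplying $f$ by a constant, we may assume that it has no critical value in $(0,\infty)$. We choose a large ball $D\subset\C^{n+1}$, small balls $D_P$ around the points $P\in\Sing X$, and then a small $\eta>0$. We put
$$F:=D\cap f^{-1}(\eta),\qquad M_X:=H_{n+1}(D,F),\qquad M_P:=H_{n+1}(D_P,F\cap D_P).$$
These groups are spanned by Lefschetz thimbles over paths that avoid $(\eta,\infty)$, and the Seifert form makes them Seifert lattices~\cite{AGV}. The sum $\bigoplus M_P$ is orthogonal. It is a direct summand of $M_X$, since its thimbles are part of a distinguished basis.

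After rescaling, $f$ is a small deformation of its part of degree $d$, which has an isolated singularity. Hence $M_X$ is isometric to the Seifert lattice of $z_0^d+\dots+z_n^d$. In particular $\mu_X\le(d-1)^{n+1}$.

\begin{definition}
We put $\Pi_X:=M_X\otimes\Lambda$ and $\Pi_P:=M_P\otimes\Lambda$, and call $[\Pi_X,\{\Pi_P\}]$ the \emph{lattice data} of $X$. We write $X\rellat X'$ if some isometry $\Pi_X\to\Pi_{X'}$ carries the collection $\{\Pi_P\}$ to the collection $\{\Pi_{P'}\}$. The equivalence classes are the \emph{lattice types}.
\end{definition}

The module $A_X$ is the $n$-th homology of the infinite cyclic cover of $\C^{n+1}\setminus X^a$. Let $A_P$ and $A_\infty$ be the corresponding modules for $\partial D_P\setminus X$ and $\partial D\setminus X$. They are free abelian of finite rank, and carry $Q/\Lambda$-valued linking forms, which are recalled in \S\ref{sec:balls}. By Lemma~\ref{lem:trotter}, these forms contain the same information as the Seifert forms.

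\begin{definition}
The \emph{Alexander diagram} of $X$ is the diagram
$$\bigoplus_{P\in\Sing X}A_P\;\longrightarrow\;A_X\;\longleftarrow\;A_\infty$$
induced by the inclusions. An \emph{isomorphism} of Alexander diagrams consists of a bijection $P\mapsto P'$, isometries $A_P\to A_{P'}$ and $A_\infty\to A'_\infty$, and a $\Lambda$-isomorphism $A_X\to A_{X'}$, which commute with the arrows.
\end{definition}

\begin{definition}
We say that $X$ is \emph{in the stable range} if $d\ge4$ and
$$\mu_X\le10^{-4}(d-1)^{n+1}.$$
\end{definition}

\section{Main results}\label{sec:main}
Let $X$ and $X'$ be hypersurfaces of the same degree and the same dimension $n\ge3$.

\begin{theorem}\label{thm:A}
We have $X\relaff X'$ if and only if $X\rellat X'$. Every isomorphism of lattice data is induced by a homeomorphism $(\C^{n+1},X^a)\to(\C^{n+1},X'^a)$ that is a diffeomorphism outside the singular points.
\end{theorem}

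Thus every affine Zariski pair is a lattice Zariski pair. The next theorem replaces the lattice over $\Lambda$ by finitely many integer matrices.

\begin{theorem}\label{thm:B}
Suppose that $X$ is in the stable range and that $A_X$ is torsion free as an abelian group. Then $X\relaff X'$ if and only if the Alexander diagrams of $X$ and $X'$ are isomorphic.
\end{theorem}

When the Alexander module vanishes, we also obtain the projective classification.

\begin{theorem}\label{thm:C}
Suppose that $X$ is in the stable range and that $A_X=0$. Then $X\reliso X'$ if and only if $X\relcfg X'$ and $A_{X'}=0$.
\end{theorem}

\begin{corollary}\label{cor:simple}
There is an absolute constant $n_0$ such that every hypersurface of dimension $n\ge n_0$ and degree $d\ge4$ with only simple singularities is in the stable range. Hence any Zariski pair of such hypersurfaces has a member with non-zero Alexander module.
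\end{corollary}

\begin{corollary}\label{cor:galois}
Suppose that $X$ has only simple singularities, is in the stable range, and satisfies $A_X=0$. Then $X\reliso X^\sigma$ for every automorphism $\sigma$ of the field $\C$.
\end{corollary}

\section{Milnor balls}\label{sec:balls}
\subsection{The form of a pair}
By a \emph{pair} $(W,Y)$ we mean a compact oriented smooth $(2n+2)$-manifold $W$ with an oriented proper $2n$-submanifold $Y$ that satisfy the following: $Y$ is simply connected, its normal bundle is trivial, and the fundamental group of its exterior $E_W$ is infinite cyclic, generated by a meridian. We often omit $Y$ from the notation. Diffeomorphisms of pairs preserve both orientations. We put
$$h_i(W):=H_i(E_W,\,Y\times S^1;\Lambda),$$
and use the same notation for boundaries of pairs and for relative groups. Since $Y\times S^1$ is acyclic over $Q$, the space $h_{n+1}(W)\otimes Q=H_{n+1}(E_W;Q)$ has a $(-1)^{n+1}$-Hermitian intersection form $\langle\;,\;\rangle$. The form
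$$\lambda(x,y):=(1-t)\langle x,y\rangle$$
satisfies $\lambda(x,y)=\eps\,\overline{\lambda(y,x)}$.

The infinite cyclic cover of $Y\times S^1$ is $Y\times\R$. A class $x\in h_i(W)$ is represented by a chain with boundary $\partial x\times\{0\}$, where $\partial x$ is a cycle in $Y$. Closing up $x-tx$ by the tube $\partial x\times[0,1]$ gives a natural map
$$\tau:h_i(W)\to H_i(E_W;\Lambda),$$
whose composite with $H_i(E_W;\Lambda)\to h_i(W)$ is $1-t$. So $\lambda(x,y)$ is the equivariant intersection number of $\tau x$ and $y$, and lies in $\Lambda$.

Move the boundary of $y$ to a small positive level of $Y\times\R$, and let $\psi(x,y)\in\Lambda$ be the equivariant intersection number of the two chains. The tube meets exactly one translate of $y$. Hence
\begin{equation}\label{eq:psi}
\lambda(x,y)=(1-t)\psi(x,y)\pm\partial x\cdot\partial y ,
\end{equation}
where the last term is the intersection number in $Y$.

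\begin{definition}
A \emph{Milnor ball} is a pair $(D,F)$ such that $D$ is a ball, $\partial F$ is simply connected, $\pi_1(\partial D\setminus\partial F)=\Z$, $h_i(D)=0$ for $i\ne n+1$, and $\Pi(D):=h_{n+1}(D)$ is a $\Lambda$-lattice under $\lambda$.
\end{definition}

The standard pair $(D^{2n+2},D^{2n})$ is a Milnor ball with $\Pi=0$.

\begin{lemma}\label{lem:ball}
Let $(D,F)$ be a Milnor ball, and put $\Pi:=\Pi(D)$.

{\rm(1)} The reduced homology of $F$ is $\Pi/(t-1)\Pi$, in degree $n$.

{\rm(2)} We have $H_i(E_D;\Lambda)=0$ for $i\neq0,n+1$, and $\tau:\Pi\to H_{n+1}(E_D;\Lambda)$ is an isomorphism.

{\rm(3)} We have $h_{n+1}(D,\partial D)=\Pi^\vee$, and $\tau$ maps this module isomorphically onto $H_{n+1}(E_D,E_{\partial D};\Lambda)$.

{\rm(4)} We have $h_i(\partial D)=0$ for $i<n$, $h_n(\partial D)=\Pi^\vee/\Pi$, and $h_*(\partial D)\otimes Q=0$. The map $\tau:h_n(\partial D)\to H_n(E_{\partial D};\Lambda)$ is an isomorphism.
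\end{lemma}

\begin{proof}
By excision, $H_*(D,F)=\Pi\otimes_\Lambda\Z$, which gives (1). Hence the boundary map $h_{n+1}(D)\to H_n(F\times\R)$ is onto with kernel $(1-t)\Pi$, which gives (2).

By Poincar\'e duality, $h_i(D,\partial D)\cong H^{2n+2-i}(E_D;\Lambda)$. By (2), this module vanishes for $i\ne n+1,2n+1$. For $i=n+1$ it is the dual of $(1-t)\Pi$ under $\langle\;,\;\rangle$, which is $\Pi^\vee$. In the same way, $H_{n+1}(E_D,E_{\partial D};\Lambda)$ is the dual of $\Pi$ under $\langle\;,\;\rangle$, which is $(1-t)\Pi^\vee$. This proves (3), and (4) follows from the exact sequences of $(D,\partial D)$.
\end{proof}

The discriminant form on $h_n(\partial D)$ depends only on the boundary. Indeed, let $a,a'\in h_n(\partial D)$, and choose $0\ne q\in\Lambda$ and a chain $c$ in the cover of $E_{\partial D}$ with $\partial c=q\,\tau a$. Up to a universal sign, the value of the form on $(a,a')$ is $(c\cdot a')/q$. This is the \emph{linking form} mentioned in \S\ref{sec:def}.

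The following lemma goes back to Trotter~\cite{Tro}.

\begin{lemma}\label{lem:trotter}
Let $M$ and $M'$ be Seifert lattices. Every isometry between the discriminant forms of $M\otimes\Lambda$ and $M'\otimes\Lambda$ is induced by an isometry $M\to M'$.
\end{lemma}

\begin{proof}
We use row vectors, and put $N:=L+\eps L^T$. Then $\Pi^\vee=\{uN^{-1}\mid u\in\Lambda^k\}$. Since $L$ is unimodular, each class of $\Pi^\vee/\Pi$ has a unique representative with $u\in\Z^k$. The discriminant form is $\eps\,uN^{-1}v^T$ for $u,v\in\Z^k$.

For $r\in Q$, let $\rho(r)$ be the constant term of the Laurent expansion of $r$ at $0$ minus that at $\infty$. Then $\rho(\Lambda)=0$ and $\rho(uN^{-1}v^T)=uL^{-1}v^T$. So an isometry of discriminant forms is given by $u\mapsto uG$ with $G\in GL_k(\Z)$ and $GL'^{-1}G^T=L^{-1}$. The matrix $R:=(G^T)^{-1}$ satisfies $RL'R^T=L$ and $N^{-1}R=GN'^{-1}$, as required.
\end{proof}

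\subsection{The balls of a hypersurface}
We return to the notation of \S\ref{sec:def}. Each of $(D,F)$ and $(D_P,F\cap D_P)$ is a Milnor fiber pushed from the sphere into the ball. The fiber is $(n-1)$-connected and its boundary is $(n-2)$-connected. Cutting the exterior along the trace of the push shows that these pairs are Milnor balls, with
$$\Pi(D)=M_X\otimes\Lambda,\qquad\Pi(D_P)=M_P\otimes\Lambda .$$
Here a thimble is lifted by the branch $0<\arg(f-\eta)<2\pi$. On thimbles $\psi$ is an integer, and \eqref{eq:psi} becomes the classical formula \eqref{eq:seifert}. We use this formula to fix the convention for $L$. Other conventions differ by a sign and a transposition, which play no role below.

We put $S:=\bigoplus\Pi_P$, and denote by $\pi:\Pi_X^\vee\to S^\vee$ the orthogonal projection. Let $W$ be $D$ minus the interiors of the $D_P$, and put $\partial_0W:=\bigcup\partial D_P$. The pairs $(W,W\cap F)$ and $(W,W\cap X)$ are isotopic, and $E_W\simeq\C^{n+1}\setminus X^a$. The exact sequence of $(E_D,E_W)$, excision and Lemma~\ref{lem:ball} identify the Alexander diagram with
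\begin{equation}\label{eq:diagram}
S^\vee/S\;\longrightarrow\;S^\vee/\pi(\Pi_X)\;\overset{\pi}{\longleftarrow}\;\Pi_X^\vee/\Pi_X .
\end{equation}
Both arrows are surjective, because $S$ is a direct summand of $\Pi_X$. In particular, $A_X$ is a finitely generated abelian group on which $t^d=1$.

\begin{proposition}\label{prop:invariance}
If $X\relaff X'$, then the Alexander diagrams are isomorphic and $X\rellat X'$. If two germs $(X,P)$ and $(X',P')$ have the same embedded topological type, then $M_P$ and $M_{P'}$ are isometric.
\end{proposition}

\begin{proof}
Consider the Alexander diagram with its linking forms, the module $h_{n+1}(W,\partial_0W)$, its boundary map to $\bigoplus h_n(\partial D_P)$, and the intersection form on $h_{n+1}(W,\partial_0W)\otimes Q=h_{n+1}(W)\otimes Q$. By the conic structure at the singular points and at infinity, these objects do not change when the $D_P$ shrink and $D$ grows. They do not depend on the smooth structure, because a locally flat submanifold of codimension two has an essentially unique normal bundle~\cite{KS}. The images of the balls under a homeomorphism can be interleaved with the balls of $X'$. So the homeomorphism identifies all these objects with those of $X'$. The same argument at one point, with Lemma~\ref{lem:trotter}, gives the last assertion.

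Since $h_{n+1}(\partial_0W)$ is torsion and $\Pi_X$ is free, the Mayer--Vietoris sequence gives
$$\Pi_X=\{\,(y,q)\in S^\vee\oplus h_{n+1}(W,\partial_0W)\mid\partial y+\partial q=0\,\}.$$
The form $\lambda$ is the sum of the $Q$-valued forms on the two factors. By Lemma~\ref{lem:trotter}, the isometries $h_n(\partial D_P)\to h_n(\partial D_{P'})$ lift to isometries $\Pi_P\to\Pi_{P'}$. Combining them with the isomorphism of the second factors, we obtain an isomorphism of lattice data.
\end{proof}

\section{Realization of isometries}\label{sec:surgery}
A diffeomorphism of Milnor balls induces an isometry of their lattices, which is defined up to a power of $t$. We say that the diffeomorphism \emph{induces} $\phi$ if one of its lifts does.

\begin{proposition}\label{prop:realize}
Let $D$ be a Milnor ball, and let $D_1,\dots,D_s$ $(s\ge0)$ be disjoint Milnor balls in its interior such that $\Pi(D)/\bigoplus\Pi(D_i)$ is free. Let $D'$ and $D'_1,\dots,D'_s$ be another such system. Let $\phi:\Pi(D)\to\Pi(D')$ be an isometry that maps each $\Pi(D_i)$ onto $\Pi(D_i')$, and let $g_i:D_i\to D_i'$ be diffeomorphisms of pairs that induce its restrictions. Then the $g_i$ extend to a diffeomorphism of pairs $D\to D'$ that induces $\phi$.
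\end{proposition}

We need a version of the embedding theorem of Matsumoto~\cite{Mat}. We include a proof because $h_n$ need not vanish in our situation.

\begin{lemma}\label{lem:handles}
Let $(Z,\Sigma)$ be a pair with $h_i(Z)=0$ for $i<n$. Suppose that $z_1,\dots,z_k\in h_{n+1}(Z)$ satisfy $\lambda(z_i,z_j)=0$ for all $i,j$. Then there are disjoint embedded handles $D^{n+1}\times D^n$ in the interior of $Z$ that meet $\Sigma$ exactly in $S^n\times D^n$, and whose cores represent the $z_i$.
\end{lemma}

\begin{proof}
The universal cover of $E_Z$ and its subspace $\Sigma\times\R$ are simply connected and form an $(n-1)$-connected pair. Hence the relative Hurewicz map is onto in degree $n+1$. So $z_i$ is represented by a disc $\Delta_i$ with boundary in $\Sigma\times\{0\}$. Putting $t=1$ in \eqref{eq:psi}, we get $\partial z_i\cdot\partial z_j=0$, and therefore $\psi(z_i,z_j)=0$.

Since $\Sigma$ is simply connected and $2n\ge6$, the Whitney trick lets us assume that the spheres $\partial\Delta_i$ are embedded and disjoint in $\Sigma$. We make the $\Delta_i$ generic immersions in $E_Z$.

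Fix $i$. Order the sheets at each double point of $\Delta_i$ so that its group element is $t^a$ with $a\ge0$, and let $w\in\Z[t]$ be the signed sum of these elements. By adding local double points we arrange $w\in t\Z[t]$. The tangent field of the meridians is a normal vector field of $\Delta_i$ along its boundary. Let $e\in\pi_n(S^n)=\Z$ be the obstruction to extending it to a nowhere vanishing normal field. Pushing $\Delta_i$ along a generic extension, we find
$$0=\psi(z_i,z_i)=\pm e+w+(-1)^{n+1}\bar w .$$
Hence $w=0$ and $e=0$.

For $i\neq j$, the equivariant intersection number of $\Delta_i$ and $\Delta_j$ is $\psi(z_i,z_j)=0$. So a regular homotopy relative to the boundary makes the discs embedded and disjoint~\cite[Chapter~5]{Wal}. Since $e=0$, the meridian field extends over each disc. Its orthogonal complement in the normal bundle has rank $n$, and restricts to the normal bundle of $\partial\Delta_i$ in $\Sigma$. We extend $\Delta_i$ radially to $\Sigma$ and thicken it in these $n$ directions.
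\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
\emph{Step 1. Reduction to one ball.} If $s=0$, we choose small standard pairs $D_0\subset D$ and $D_0'\subset D'$, and a diffeomorphism $g$ between them.

If $s>0$, we join the $D_i$ by $s-1$ tubes around disjoint arcs in $F$. This gives a Milnor ball $D_0$ with $\Pi(D_0)=\bigoplus\Pi(D_i)$. We form $D_0'$ from arcs whose ends correspond under the $g_i$. The $g_i$ extend over the tubes to $g:D_0\to D_0'$, because $SO(2n-1)\times SO(2)$ is connected. A full twist of the factor $SO(2)$ along a tube multiplies the induced map on one side of that tube by $t^{\pm1}$. So we may assume that $g$ induces the restriction of $\phi$.

We identify $D_0$ with $D_0'$ by $g$, and put $\Pi:=\Pi(D)$, $\Pi':=\Pi(D')$ and $\Pi_0:=\Pi(D_0)$.

\emph{Step 2. The graph of $\phi$.} Let $(W,Y)$ and $(W',Y')$ be the complements of the interior of $D_0$ in $D$ and $D'$. We put
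$$(Z,\Sigma):=(W,Y)\cup_{\partial D_0}-(W',Y').$$
By van Kampen's theorem, all three are pairs. By excision, $h_*(W,\partial D_0)$ and $h_*(W',\partial D_0)$ are $\Pi/\Pi_0$ and $\Pi'/\Pi_0$, in degree $n+1$. With Lemma~\ref{lem:ball}(4), this gives $h_i(Z)=0$ for $i<n$.

Let $x_1,\dots,x_k\in\Pi$ map to a basis of $\Pi/\Pi_0$. The restriction $\Pi\to h_{n+1}(D_0,\partial D_0)=\Pi_0^\vee$ is the orthogonal projection. Hence $x_i$ and $\phi(x_i)$ have the same restriction, and we can represent them by chains $c_i^0+c_i$ and $c_i^0+c_i'$ with $c^0_i$, $c_i$, $c_i'$ in $D_0$, $W$, $W'$ respectively. We put
$$z_i:=[c_i-c_i']\in h_{n+1}(Z).$$
Since $\partial D_0$ is acyclic over $Q$, the space $h_{n+1}(Z)\otimes Q$ is the orthogonal sum of the complements of $\Pi_0$ in $\Pi\otimes Q$ and in $\Pi'\otimes Q$, with the sign of the second form reversed. In this sum, $z_i=(x_i^\perp,-\phi(x_i^\perp))$, where $x_i^\perp$ is the component of $x_i$ orthogonal to $\Pi_0$. Therefore $\lambda(z_i,z_j)=0$ for all $i,j$.

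\emph{Step 3. Surgery.} We perform ambient surgery on $\Sigma$ along the handles of Lemma~\ref{lem:handles}. Let $V\subset Z\times[0,1]$ be the trace, let $\Sigma_1\subset Z\times\{1\}$ be its upper end, and let $E$ be the exterior of $V$. The manifold $V$ is obtained from $\Sigma\times[0,1]$ by attaching $(n+1)$-handles along the classes $\partial z_i$. The exterior $E$ is obtained from $E_Z\times[0,1]$ by attaching one $(n+2)$-handle for each of them~\cite[\S6.2]{GS}. Its attaching sphere consists of two parallel copies of the core, joined by a tube that goes around $\Sigma$. So this sphere represents $\tau z_i$, up to a unit.

We regard $(Z\times[0,1],V)$ as a cobordism from $(W,Y)$ to $(W',Y')$. It is a product along $\partial D_0$, and its other side is $(Z,\Sigma_1)$. The manifolds $V$ and $\Sigma_1$ are simply connected and their exteriors have fundamental group $\Z$, because all the handles and their duals have index at least $3$.

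By excision and Lemma~\ref{lem:ball}(1),(2), we have
$$H_*(\Sigma,Y)=(\Pi'/\Pi_0)\otimes_\Lambda\Z,\qquad H_*(E_Z,E_W;\Lambda)=\tau\Pi'/\tau\Pi_0,$$
in degrees $n$ and $n+1$ respectively. In each case the attaching spheres form a basis, corresponding to the basis $-\phi(x_i)$ of $\Pi'/\Pi_0$. Hence
$$H_*(V,Y)=0,\qquad H_*(E,E_W;\Lambda)=0,$$
and by symmetry the same holds for $Y'$ and $E_{W'}$. Poincar\'e duality now gives $H^*(V,Y'\cup\Sigma_1)=0$, and hence $H^*(\Sigma_1,\partial F')=0$. Therefore the side $\Sigma_1$ is an $h$-cobordism. The same argument with coefficients in $\Lambda$ applies to its exterior.

\emph{Step 4. The product structure.} All these cobordisms have dimension at least $6$, and the Whitehead groups of the trivial group and of $\Z$ vanish. By the $s$-cobordism theorem, we trivialize $\Sigma_1$, and then $V$ relative to its sides. We extend the trivialization to a tubular neighborhood of $V$, then to the exterior of $\Sigma_1$, and finally to $E$. The result is a diffeomorphism $(W,Y)\to(W',Y')$ that is the identity on $\partial D_0$. Together with $g$, it gives a diffeomorphism $G:D\to D'$.

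The classes $z_i$ vanish in $H_{n+1}(E;Q)$, so $G_*(x_i^\perp)=\phi(x_i^\perp)$. Since $G_*=\phi$ on $\Pi_0$, we conclude that $G_*=\phi$.
\end{proof}

\section{Construction of isometries}\label{sec:algebra}
A \emph{hyperbolic system of size $m$} in a $\Lambda$-lattice consists of vectors $e_1,\dots,e_m$, $f_1,\dots,f_m$ with
$$\lambda(e_i,e_j)=\lambda(f_i,f_j)=0,\qquad\lambda(e_i,f_j)=\delta_{ij}.$$
It spans an orthogonal direct summand. Vectors of a Seifert lattice form a hyperbolic system exactly when $L(e_i,f_j)=\delta_{ij}$ and all other values of $L$ on them are zero.

The next lemma adapts the classical criterion of Eichler~\cite{Eic}.

\begin{lemma}\label{lem:eichler}
Let $\Pi$ be a $\Lambda$-lattice with a hyperbolic system of size $m$. Let $v_1,\dots,v_m$ and $v_1',\dots,v_m'$ be vectors of $\Pi^\vee$ orthogonal to this system. Suppose that, for all $i$ and $j$,
\begin{itemize}
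\item[(i)] $\lambda(v_i,v_j)=\lambda(v_i',v_j')$ and $v_i'-v_i\in\Pi$, and
\item[(ii)] there are $a_j,a_j'\in\Pi$ with $\lambda(v_i,a_j)=\lambda(v_i',a_j')=\delta_{ij}$.
\end{itemize}
Then some isometry $\phi$ of $\Pi$ satisfies $\phi(v_i)=v_i'$ for all $i$. If $U\supset\Pi$ is a larger $\Lambda$-lattice, then $\phi$ extends to an isometry of $U$ that is the identity on $\Pi^\perp$.
\end{lemma}

\begin{proof}
Let $\Pi_1$ be the orthogonal complement of the system. We may assume $a_j,a'_j\in\Pi_1$. If $u\in\Lambda$ satisfies $u=\eps\bar u$, then $u=c+\eps\bar c$, where $c$ is the part of $u$ of degree $\le0$. So for any $a=(a_1,\dots,a_m)\in\Pi_1^m$ we can choose $c_{ij}\in\Lambda$ with $c_{ij}+\eps\bar c_{ji}=-\lambda(a_i,a_j)$. A direct calculation shows that
$$e_i\mapsto e_i,\qquad f_i\mapsto f_i-a_i+\sum_jc_{ij}e_j,\qquad x\mapsto x+\sum_j\lambda(x,a_j)e_j\quad(x\in\Pi_1)$$
defines an isometry $T_a$ of $\Pi$. By (ii), we have $T_a(v_i)=v_i+e_i$ and $T_{a'}(v_i')=v_i'+e_i$.

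The vectors $(f_i,\eps e_i)$ also form a hyperbolic system. We apply the same construction to this system and the vectors $-\eps(v_i'-v_i)\in\Pi_1$. Since $v_i\in\Pi^\vee$, the resulting isometry $T$ satisfies
$$T(v_i+e_i)=v_i'+e_i+\sum_j\gamma_{ij}f_j\qquad(\gamma_{ij}\in\Lambda).$$
Comparing the Gram matrices of the two sides and using (i), we get $\eps\gamma_{ij}+\bar\gamma_{ji}=0$. Hence the map $T'$ that sends $e_i$ to $e_i-\sum_j\gamma_{ij}f_j$ and fixes $\Pi_1$ and the $f_i$ is an isometry. We put $\phi:=T_{a'}^{-1}T'TT_a$. The same formulas define the extension to $U$.
\end{proof}

\begin{lemma}\label{lem:fermat}
If $d\ge4$, then $M_X$ contains a hyperbolic system of size
$$g:=\lfloor d/4\rfloor^3\,\lfloor d/3\rfloor\,(d-1)^{n-3}\;\ge\;(d-1)^{n+1}/864 .$$
\end{lemma}

\begin{proof}
Let $N_d$ be the Seifert lattice with basis $w_1,\dots,w_{d-1}$ in which $L(w_i,w_i)=1$, $L(w_i,w_{i+1})=-1$, and all other values are zero. By Sakamoto~\cite{Sak}, $M_X$ is isometric to $N_d^{\otimes(n+1)}$ up to sign and transposition. Neither operation affects the assertion.

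In $N_4$ we put $c:=w_1+w_2$, $a:=-w_1$ and $b:=w_3$. Each of them has square $1$, we have $L(c,a)=L(c,b)=-1$, and the other values of $L$ on them are zero. In $N_4^{\otimes3}$ we put $u_0:=c\otimes c\otimes c$. Let $u_1,\dots,u_6$ be the vectors obtained from $u_0$ by replacing one factor by $a$ or $b$. For $i,j\ge1$ we have
$$L(u_0,u_0)=1,\qquad L(u_0,u_i)=-1,\qquad L(u_i,u_0)=0,\qquad L(u_i,u_j)=\delta_{ij}.$$
Hence the vectors
$$x:=2u_0+u_1+u_2+u_3+u_4,\qquad y:=2u_0+u_2+u_3+u_4+u_5$$
satisfy $L(x,x)=L(y,y)=0$ and $L(x,y)=-1$. It follows that $e:=x\otimes w_1$ and $f:=y\otimes w_2$ form a hyperbolic system in $N_4^{\otimes3}\otimes N_3$.

By omitting every $k$-th basis vector, we find $\lfloor d/k\rfloor$ mutually orthogonal copies of $N_k$ in $N_d$. So $N_d^{\otimes4}$ contains a system of size $\lfloor d/4\rfloor^3\lfloor d/3\rfloor$. We tensor its vectors $e_i$ with a basis of $N_d^{\otimes(n-3)}$, and its vectors $f_i$ with the dual basis. This gives a system of size $g$. Finally, $\lfloor d/4\rfloor\ge(d-1)/6$ and $\lfloor d/3\rfloor\ge(d-1)/4$ for $d\ge4$.
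\end{proof}

\begin{corollary}\label{cor:spare}
Suppose that $X$ is in the stable range, and put $m:=\mu_X$. Given any $2m$ vectors of $M_X$, there is a hyperbolic system of size $m$ in $M_X$ orthogonal to all of them.
\end{corollary}

\begin{proof}
We have $g\ge9m$. Let $H$ and $H^*$ be the spans of the $e_i$ and of the $f_i$ in Lemma~\ref{lem:fermat}. They are dual to each other under $L$. Orthogonality to the given vectors is expressed by $4m$ linear forms on $H$ and $4m$ linear forms on $H^*$. The latter are elements of $H$, so we can write $H=H_0\oplus H_1$, where $H_0$ contains them and has rank at most $4m$. The common kernel $H_2\subset H_1$ of the former is a direct summand of rank at least $g-8m\ge m$.

Choose a basis of $H_1$ that extends a basis of $H_2$, and add a basis of $H_0$. The basis vectors in $H_2$ and the corresponding dual basis vectors in $H^*$ form a hyperbolic system orthogonal to the given vectors.
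\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
One implication is Proposition~\ref{prop:invariance}. Conversely, let $\phi$ be an isomorphism of lattice data. Proposition~\ref{prop:realize} with $s=0$ gives diffeomorphisms of pairs $D_P\to D_{P'}$ that induce its restrictions. A second application extends them to a diffeomorphism $D\to D'$ that induces $\phi$. Its restriction to $W$ gives a diffeomorphism $(W,W\cap X)\to(W',W'\cap X')$. We extend this over the small balls and over the outside of $D$ by means of the conic structures.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
One implication is again Proposition~\ref{prop:invariance}. Suppose that the diagrams are isomorphic. By Lemma~\ref{lem:trotter}, the given isometries of linking forms lift to isometries $M_P\to M_{P'}$ and $M_X\to M_{X'}$. We use them as identifications, and put $\Pi:=\Pi_X$. Then $X$ and $X'$ give two isometric embeddings $\iota,\iota':S\to\Pi$, each of which maps $\bigoplus M_P$ into $M_X$.

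Let $\pi,\pi':\Pi^\vee\to S^\vee$ be the adjoints of $\iota,\iota'$. By \eqref{eq:diagram}, the commutativity with the two arrows means that
\begin{equation}\label{eq:I}
I:=\pi(\Pi)=\pi'(\Pi),\qquad(\pi'-\pi)(\Pi^\vee)\subset I .
\end{equation}
Since $A:=A_X=S^\vee/I$ is free abelian of finite rank, it has the free resolution
$$0\to A\otimes_\Z\Lambda\xrightarrow{\;t\otimes1-1\otimes t\;}A\otimes_\Z\Lambda\to A\to0 .$$
By Schanuel's lemma, $I$ is projective. Hence it is free of rank $m=\mu_X$.

Let $q_1,\dots,q_m$ be a basis of $I$, and define $p_i\in S\otimes Q$ by $\lambda(p_i,q_j)=\delta_{ij}$. We put $v_i:=\iota(p_i)$ and $v_i':=\iota'(p_i)$. These two families have the same Gram matrix, and
$$\lambda(v_i,x)=\lambda(p_i,\pi x),\qquad\lambda(v_i',x)=\lambda(p_i,\pi'x)\qquad(x\in\Pi^\vee).$$
The first part of \eqref{eq:I} therefore shows that $v_i,v_i'\in\Pi^\vee$ and that condition (ii) of Lemma~\ref{lem:eichler} holds. The second part shows that $v_i'-v_i\in(\Pi^\vee)^\vee=\Pi$.

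By Corollary~\ref{cor:spare}, there is a hyperbolic system of size $m$ orthogonal to $\iota(S)$ and $\iota'(S)$. Lemma~\ref{lem:eichler} gives an isometry $\phi$ with $\phi\iota=\iota'$. Thus $X\rellat X'$, and Theorem~\ref{thm:A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The conditions are necessary because $A_X\cong\pi_n(\P^{n+1}\setminus X)$. Suppose that they hold. Let $X_\eta$ be the projective closure of $f^{-1}(\eta)$. Up to ambient isotopy, $X$ is obtained from $X_\eta$ by replacing its part in each $D_P$ by the cone over the boundary. The same is true of $X'$ and $X'_\eta$.

Join the equations $f$ and $f'$ by a path $f_s$ of polynomials whose parts of degree $d$ have an isolated singularity. Choose a real $c$ larger than the absolute values of all their critical values. We pass from $f=\eta$ to $f=c$, then through $f_s=c$ to $f'=c$, and then to $f'=\eta$. This family of smooth hypersurfaces gives an ambient isotopy from $X_\eta$ to $X_\eta'$ that preserves the hyperplane at infinity. No critical value crosses the ray that we use to lift thimbles, so the isotopy carries $M_X\subset\Pi_X$ to $M_{X'}\subset\Pi_{X'}$.

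We may therefore assume that $X_\eta=X'_\eta$, that both systems of balls $D_P$ and $D_{P'}$ lie in one large Milnor ball $D$, and that all $M_P$ and $M_{P'}$ lie in $M_X$. We put $\Pi:=\Pi(D)$, $S:=\bigoplus\Pi_P$ and $S':=\bigoplus\Pi_{P'}$.

By Proposition~\ref{prop:invariance}, there are isometries $M_P\to M_{P'}$. By \eqref{eq:diagram}, the maps $\Pi\to S^\vee$ and $\Pi\to S'^\vee$ are onto. We apply Corollary~\ref{cor:spare} and Lemma~\ref{lem:eichler} to corresponding bases of $S$ and $S'$, and obtain an isometry $\phi$ of $\Pi$ with $\phi(\Pi_P)=\Pi_{P'}$ for all $P$.

To realize $\phi$ without moving $\partial D$, we treat the boundary as one more singular point. Let $D_*\subset D$ be a small standard pair disjoint from all the $D_P$ and $D_{P'}$, and let $W_*$ be the complement of its interior. Let $D^-$ be a copy of $D$ with reversed orientations. We put
$$\hat D:=W_*\cup_{\partial D}D^- .$$
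This is a ball, bounded by the trivial knot. By duality and excision, $h_i(W_*,\partial D)\cong H^{2n+2-i}(E_D,E_{D_*};\Lambda)$. By Lemma~\ref{lem:ball}(2), this module is $\Pi^\vee$ for $i=n+1$ and is zero otherwise. With van Kampen's theorem, this shows that $\hat D$ is a Milnor ball. Its lattice $U$ fits into an exact sequence
$$0\to\Pi(D^-)\to U\to\Pi^\vee\to0 .$$
The lattice $\Pi=h_{n+1}(W_*)$ lies in $U$, is orthogonal to $\Pi(D^-)$, and maps to $\Pi^\vee$ by the natural inclusion. The map $S\to\Pi^\vee$ is dual to the surjection $\Pi\to S^\vee$, so it is split. Hence $U/(S\oplus\Pi(D^-))=\Pi^\vee/S$ is free, and the same holds for $S'$.

By Lemma~\ref{lem:eichler}, $\phi$ extends to $U$ by the identity on $\Pi(D^-)$. As in the proof of Theorem~\ref{thm:A}, we choose diffeomorphisms $D_P\to D_{P'}$ that induce the restrictions of $\phi$. Proposition~\ref{prop:realize} extends them, together with the identity of $D^-$, to a diffeomorphism of the pair $\hat D$.

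We restrict this diffeomorphism to $W_*$ minus the interiors of the $D_P$, and extend it over $D_*$ and the $D_P$ by coning. Outside $D$ we extend it by the identity. The result is a homeomorphism of $\P^{n+1}$ that carries $X$ to $X'$. It is supported in a ball, so it is isotopic to the identity by the Alexander trick.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The spectrum of a simple singularity lies in the open interval of length $1$ around its center of symmetry. The semicontinuity theorem of Varchenko~\cite{Var} therefore gives
$$\mu_X\le\#\Bigl\{k\in\{1,\dots,d-1\}^{n+1}\;\Bigm|\;\Bigl|\sum_i\Bigl(\frac{k_i}{d}-\frac12\Bigr)\Bigr|<\frac12\Bigr\}.$$
For uniformly distributed $k$, the summands are independent, have mean $0$, are bounded by $1/2$, and have variance $(d-2)/(12d)\ge1/24$. By the Berry--Esseen theorem, the right-hand side is at most $C(d-1)^{n+1}/\sqrt{n+1}$ with an absolute constant $C$. This proves the first assertion. The second follows from Theorems~\ref{thm:B} and~\ref{thm:C}.
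\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Conjugation preserves $ADE$-types, so $X\relcfg X^\sigma$. Let $T$ be the $d$-fold cyclic cover of $\C^{n+1}\setminus X^a$. Since $t^d=1$ on $A_X$, the Wang sequence gives $H_n(T)=A_X$ and $H_{n-1}(T)=0$. Hence $A_X=0$ if and only if $H^n(T;\Z/p)=0$ for every prime $p$. By comparison with \'etale cohomology, this condition is invariant under $\sigma$. Now apply Theorem~\ref{thm:C}.
\end{proof}

\section{Examples and final remarks}\label{sec:remarks}
\subsection{Nodal hypersurfaces}
Suppose that $n$ is odd and that the singularities of $X$ are $\nu$ nodes. Then $A_P=\Z$ with $t=1$. By \eqref{eq:diagram}, $A_X$ is the cokernel of the map $H_n(X_\eta)\to\Z^\nu$ given by intersection with the vanishing cycles. Equivalently, it is the kernel of $H^{n+1}(X;\Z)\to H^{n+1}(X_\eta;\Z)$.

Theorem~\ref{thm:C} thus says that, in the stable range, all nodal hypersurfaces of degree $d$ with $\nu$ nodes and $H^{n+1}(X;\Z)\cong\Z$ are ambiently isotopic. No connectedness of the equisingular family is used. If $H^{n+1}(X;\Z)$ is only torsion free, Theorem~\ref{thm:B} reduces the affine classification to two surjections $\Z^\nu\to A_X\leftarrow A_\infty$, taken up to signed permutations and isometries of $A_\infty$.

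Special positions do occur in the stable range. A general threefold of degree $d$ that contains a plane has $(d-1)^2$ nodes, and the plane forces $A_X\neq0$.

\subsection{Plane curves}
The lattice data of \S\ref{sec:def} also make sense for a reduced plane curve $f(x,y)=0$. At $t=-1$ the form $\lambda$ becomes, up to sign, the intersection form of the smoothed affine double plane, and the $M_P$ become the lattices of its singular points. These are affine versions of the lattices used in~\cite{Deg, Shi}.

The proof of Theorem~\ref{thm:A} applies to the polynomial $f(x,y)+z^2+w^2$, since it is a deformation of an isolated weighted homogeneous singularity by terms of lower weight. Adding two squares changes the Seifert lattices only by a sign. Hence two plane curves have the same lattice type if and only if these double suspensions have the same embedded topology in $\C^4$. The lattice type is therefore exactly the part of the topology of a plane curve that survives stabilization.

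\subsection{What is not proved}\label{subsec:open}
Our arguments need $n\ge3$, and do not classify curves or surfaces themselves. When $A_X\ne0$, we classify only the affine embeddings, because the diffeomorphism of Proposition~\ref{prop:realize} is then not controlled on $\partial D$. When $A_X$ has torsion, Theorem~\ref{thm:A} still applies, but the module $I$ in \eqref{eq:I} is not free, and we do not know whether the Alexander diagram suffices. Finally, the constant $10^{-4}$ has not been optimized, and we do not know how far the stable range can be enlarged.

\end{document}
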